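\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dep}{dep}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\kk}{\mathbf k}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

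\begin{document}

\title[Generic singularity of stationary measures]{Generic singularity of stationary measures for random piecewise affine interval homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Alsed\`a--Misiurewicz (AM) system is a random dynamical system formed by two piecewise affine homeomorphisms of an interval. Alsed\`a and Misiurewicz conjectured in 2014 that its non-atomic stationary measure is typically singular. We prove this, in the sense of Baire category, on the open set of systems having a periodic orbit whose multiplier is smaller than its probability. For equal probabilities, this set includes all systems in which the product of the two contracting slopes is less than $1/4$. It also includes overlapping systems whose entropy exceeds the contraction rate. The singularity comes from a dense set of rational systems, for which a single point of local dimension less than $1$ forces the whole measure to have Hausdorff dimension less than $1$.
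\end{abstract}

\maketitle

\section{Introduction}

The qualitative behaviour of random compositions of interval and circle homeomorphisms is by now well understood. Under mild assumptions, trajectories synchronize and their distribution converges to a unique limit (see e.g.~\cite{AM,CzudekSzarek,GH,Malicet}). Much less is known about the geometry of this limit.

If homeomorphisms $f_1,\dots,f_m$ are chosen independently with probabilities $p_1,\dots,p_m$, a Borel probability measure $\mu$ is called \emph{stationary} when
\[
\mu=\sum_{i=1}^m p_i\,(f_i)_*\mu .
\]
The basic question is whether $\mu$ is singular or absolutely continuous (see \cite[Section 7]{Navas}). We study it for the following family, introduced in \cite{AM} and named in \cite{BS1}.

\begin{defn}
An \emph{AM-system} is a pair of increasing homeomorphisms of $[0,1]$ given by
\[
f_-(x)=\begin{cases}a_-x&\text{for }x\le x_-\\ 1-b_-(1-x)&\text{for }x>x_-\end{cases},\qquad
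f_+(x)=\begin{cases}b_+x&\text{for }x\le x_+\\ 1-a_+(1-x)&\text{for }x>x_+\end{cases},
\]
where $0<a_\pm<1<b_\pm$ and
\[
x_-=\frac{b_--1}{b_--a_-},\qquad x_+=\frac{1-a_+}{b_+-a_+}.
\]
The system is \emph{symmetric} if $a_-=a_+=a$ and $b_-=b_+=b$.
\end{defn}

The maps are applied independently with probabilities $p_-,p_+>0$, $p_-+p_+=1$. We always assume that the \emph{endpoint Lyapunov exponents}
\[
\Lambda(0)=p_-\log a_-+p_+\log b_+,\qquad \Lambda(1)=p_-\log b_-+p_+\log a_+
\]
are positive. Then exactly one stationary measure gives no mass to $\{0,1\}$, and we denote it by $\mu$.

Alsed\`a and Misiurewicz \cite{AM} found systems for which $\mu$ is the Lebesgue measure, and conjectured that $\mu$ is singular for a typical system. Bara\'nski and \'Spiewak confirmed this in two situations. In \cite{BS1} they treated certain symmetric \emph{resonant} systems, that is, systems with $\log a/\log b\in\Q$. In \cite{BS2} they obtained an open set of singular systems from the bound of Jaroszewska and Rams \cite{JR},
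\begin{equation}\label{eq:JR}
\dim_H\mu\le \frac{H}{|\chi|},
\end{equation}
where $H=-p_-\log p_--p_+\log p_+$ is the entropy and
\[
\chi=\int(p_-\log f_-'+p_+\log f_+')\,d\mu
\]
is the Lyapunov exponent. This needs strong contraction. For symmetric systems with equal probabilities, their conditions imply $a<2^{-48}$ and $b<a^{-3/2}$.

In this paper we prove the conjecture, in the sense of Baire category, on a large explicit open set of systems, including ones for which \eqref{eq:JR} gives no information. The only assumption is the existence of one periodic orbit which attracts more mass than the Lebesgue measure would.

The proof has three parts. First, we find a dense set of systems whose slopes are products of powers of two primes, and for which the inverse of the derivative along a long typical trajectory is an integer. Second, we show that for such a system the restriction of $\mu$ to a small interval is exactly self-similar, with respect to countably many maps $x\mapsto(x+j)/Q$ with integer $Q$ and $j$, up to rescaling. For such measures, counting the maps shows that the entropy is at most equal to the contraction rate. Third, we prove that one point of local dimension less than $1$ makes this inequality strict. Although the resulting loss of dimension is very small, it suffices for a category argument.

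\begin{rem}
Generic singularity is known in infinite-dimensional spaces of random interval homeomorphisms, by the work of Czernous and Szarek \cite{CzernousSzarek} and of Brad\'ik and Roth \cite{BR}. Their proofs modify the maps at arbitrarily small scales. This cannot be done within the four-dimensional space of AM-systems, and it was pointed out in \cite[Remark 1.2]{BS2} that their results say nothing about that space.
\end{rem}

\begin{rem}
Several ideas used here come from other settings. Our arithmetic condition is an averaged form of the Pisot condition of Erd\H os \cite{Erdos} and Garsia \cite{Garsia}. The role of $p$-adic drifts for random rational affine maps was established by Brofferio \cite{Brofferio}. Nazarov, Peres and Shmerkin \cite{NPS} and Simon and V\'ag\'o \cite{SV} obtained residual sets of singular measures from dense sets of arithmetic parameters. The renewal construction is in the spirit of \cite{SZ}, and self-similar structure in some resonant AM-systems was found in \cite{BS1}. Our entropy estimate is modelled on the change of measure for directed polymers \cite{Lacoin}. Cheng, Fang, Ma and Zhang \cite{CFMZ} also use trigonometric products to gain entropy against a logarithmic error, for Salem Bernoulli convolutions. Finally, Lemma~\ref{lem:decay} is inspired by the Fourier estimate in Tao's work on the Collatz map \cite{Tao}.
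\end{rem}

\section{Results}

Fix a probability vector $(p_-,p_+)$. We describe an AM-system by the parameter
\[
\theta=(\log a_-,\log b_-,\log a_+,\log b_+)\in\R^4 .
\]
The systems with positive endpoint Lyapunov exponents form an open convex cone $\cP\subset\R^4$. For a word $w=(i_1,\dots,i_n)\in\{-,+\}^n$ we write
\[
f_w=f_{i_n}\circ\dots\circ f_{i_1},\qquad p_w=p_{i_1}\cdots p_{i_n},\qquad |w|=n .
\]
Thus $f_{uw}=f_w\circ f_u$. By $\dim_H\mu$ we mean the infimum of the Hausdorff dimensions of Borel sets of full measure.

\begin{defn}
A system has a \emph{heavy orbit} if there are $z\in(0,1)$ and a non-empty word $w$ such that $f_w(z)=z$, the trajectory of $z$ along $w$ avoids $x_-$ and $x_+$, and
\[
f_w'(z)<p_w .
\]
The set of such systems is denoted by $\cH\subset\cP$. It is open, since an attracting periodic orbit avoiding $x_\pm$ persists under perturbation.
\end{defn}

Our main result is the following.

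\begin{thm}\label{thm:main}
For every probability vector $(p_-,p_+)$, the systems with $\dim_H\mu<1$ are dense in $\cH$, and the systems with singular $\mu$ form a dense $G_\delta$ subset of $\cH$.

In particular, for $(p_-,p_+)=(\frac12,\frac12)$, a Baire-generic AM-system with positive endpoint Lyapunov exponents and
\[
a_-a_+<\tfrac14
\]
has a singular stationary measure.
\end{thm}

Symmetric systems form a nowhere dense subset of $\cP$, so they need a separate statement.

\begin{thm}\label{thm:sym}
For all probability vectors outside a countable set, the conclusions of Theorem~\ref{thm:main} hold within the set of symmetric systems in $\cH$. This set contains all symmetric systems in $\cP$ with $a<\sqrt{p_-p_+}$. Moreover, $\mu$ is singular for a Baire-generic triple $(a,b,p_-)$ with positive endpoint Lyapunov exponents and $a<\sqrt{p_-p_+}$.
\end{thm}

\begin{rem}\label{rem:range}
The set $\cH$ goes beyond the range of \eqref{eq:JR}. Suppose that $a_+<p_+$ and that $a_-$ is arbitrary. Then $a_-a_+^k<p_-p_+^k$ for some $k\ge1$. The corresponding periodic orbit of the affine maps $x\mapsto a_-x$ and $x\mapsto 1-a_+(1-x)$ lies in $(0,1)$. It is therefore a heavy orbit of the AM-system once $b_-$ and $b_+$ are large.

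For instance, take $p_\pm=\frac12$, $a_-=0.9$, $a_+=0.4$ and large $b_\pm$. The two contracting branches have overlapping images. Since $0>\chi\ge\frac12\log(a_-a_+)$, we have $H/|\chi|>1.35$. By contrast, for the pair of affine maps alone, the stationary measure is absolutely continuous for almost every nearby $(a_-,a_+)$, by \cite{SSS}.
\end{rem}

\begin{rem}
These results do not settle the conjecture in full. They do not cover systems without heavy orbits, and they make no claim about Lebesgue-typical parameters. We also do not know whether the exceptional set in Theorem~\ref{thm:sym} is empty, or whether it contains $(\frac12,\frac12)$. See Remarks~\ref{rem:end1} and~\ref{rem:end2}.
\end{rem}

Both theorems follow from a dichotomy which holds on a dense subset of the whole of $\cP$. Let
\[
\omega=\omega(\theta)=\big(p_-\mu([0,x_-]),\ p_-\mu([x_-,1]),\ p_+\mu([x_+,1]),\ p_+\mu([0,x_+])\big)
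\]
be the vector of frequencies of the slopes $a_-,b_-,a_+,b_+$. Then $\chi=\langle\omega,\theta\rangle$.

\begin{defn}
A system $\theta\in\cP$ is \emph{arithmetic} if $\log a_-/\log b_+\notin\Q$ and there are distinct primes $q_1,q_2$ and vectors $\kk_1,\kk_2\in\Z^4$ such that
\[
\theta=-\kk_1\log q_1-\kk_2\log q_2,\qquad \langle\omega,\kk_1\rangle>0,\qquad\langle\omega,\kk_2\rangle>0 .
\]
\end{defn}

\begin{thm}\label{thm:dich}
Arithmetic systems are dense in $\cP$. For an arithmetic system, either $\dim_H\mu<1$, or
\begin{equation}\label{eq:loc}
\liminf_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}\ge1\qquad\text{for every }x\in(0,1).
\end{equation}
\end{thm}

\section{Preliminaries}

We collect the known results used below. The notation $O(n^{-\infty})$ means $O(n^{-A})$ for every $A>0$.

\begin{thm}[{\bf Stationary measure}]\label{thm:AM}
For $\theta\in\cP$ there is a unique stationary probability measure $\mu$ with $\mu(\{0,1\})=0$, and it has no atoms. If $\log a_-/\log b_+\notin\Q$, then $\mu$ has full support, and for every $x\in(0,1)$ the set of all points $f_w(x)$ is dense in $[0,1]$.
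\end{thm}

\begin{thm}[{\bf Deviation inequalities}]\label{thm:dev}
Let $Y_1,Y_2,\dots$ be independent identically distributed random variables, let $\eps>0$, and put $\delta_n=\PP(|Y_1+\dots+Y_n-n\EE Y_1|>\eps n)$. If $Y_1$ has finite moments of all orders, then $\delta_n=O(n^{-\infty})$. If $Y_1\in[0,1]$, then $\delta_n\le2e^{-2\eps^2n}$.
\end{thm}

\begin{thm}[{\bf Renewal theorem in the plane}]\label{thm:green}
For a transient random walk on $\Z^2$, started at $0$, whose possible steps do not lie on one line through $0$, the expected number of visits to $z$ tends to $0$ as $|z|\to\infty$.
\end{thm}

\begin{thm}[{\bf Baker's inequality}]\label{thm:baker}
For distinct primes $q_1,q_2$ there is $C>0$ such that
\[
|q_1^mq_2^n-1|\ge(2+|m|+|n|)^{-C}\qquad\text{for all }(m,n)\in\Z^2\setminus\{0\}.
\]
\end{thm}

\begin{thm}[{\bf Primes in short intervals}]\label{thm:primes}
For all large $x$, the interval $[x-x^{3/5},x]$ contains a prime.
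\end{thm}

Theorem~\ref{thm:AM} can be found in \cite[Sections 2--4]{BS1}, see also \cite{GH}. Theorem~\ref{thm:dev} follows from the inequalities of Marcinkiewicz--Zygmund and Hoeffding, see \cite{Petrov}. For the remaining three results see, respectively, \cite[\S24]{Spitzer}, \cite[Theorem 3.1]{Baker} and \cite{BHP}.

\section{Proofs}

Throughout, $i_1,i_2,\dots$ are independent symbols with distribution $(p_-,p_+)$, and
\[
F_n=f_{i_n}\circ\dots\circ f_{i_1},\qquad d(x)=\min(x,1-x).
\]
The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Synchronization}

\begin{lem}\label{lem:sync}
There are $s,\kappa,C>0$ and $\lambda\in(0,1)$, locally uniform in $(\theta,p_-)$, such that the following hold for all $x\in(0,1)$, $y\in[0,1]$, $\eps\in(0,\frac12]$, $m\le n$ and all intervals $J$.
\begin{enumerate}[\rm(a)]
\item $\EE\,d(F_n(x))^{-s}\le Cd(x)^{-s}$ and $\int d^{-s}\,d\mu\le C$.
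\item $\PP\big(y\in F_n([\eps,1-\eps])\big)\le C\eps^{-s}\lambda^n$.
\item The probability that $J$ contains exactly one of the points $F_n(x)$ and $f_{i_n}\circ\dots\circ f_{i_{n-m+1}}(\frac12)$ is at most $Cd(x)^{-s}\lambda^m$. Moreover,
\[
|\PP(F_n(x)\in J)-\mu(J)|\le Cd(x)^{-s}\lambda^n .
\]
\item $\mu(J)\le C|J|^\kappa$, and $|\mu_\theta(J)-\mu_{\theta'}(J)|\le C|\theta-\theta'|^\kappa$ for $\theta'$ near $\theta$.
\end{enumerate}
In particular, $\omega$ is locally H\"older in $\theta$, and $\mu$ is weakly continuous in $(\theta,p_-)$.
\end{lem}

\begin{proof}
Since $\Lambda(0),\Lambda(1)>0$, for a small $s>0$ both $p_-a_-^{-s}+p_+b_+^{-s}$ and $p_-b_-^{-s}+p_+a_+^{-s}$ are at most some $\lambda_0<1$. Hence there is a small $\delta>0$ such that
\[
\EE\,d(f_{i_1}(x))^{-s}\le\lambda_0d(x)^{-s},\qquad \EE\,d(f_{i_1}^{-1}(x))^{s}\le\lambda_0d(x)^{s}\qquad\text{if }d(x)\le\delta .
\]
The first inequality gives $\EE\,d(F_n(x))^{-s}\le\lambda_0^nd(x)^{-s}+C$ for all $x\in(0,1)$. By stationarity,
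\[
\int\min(d^{-s},M)\,d\mu\le\int\min(\lambda_0^nd^{-s}+C,M)\,d\mu .
\]
Letting $n\to\infty$ and then $M\to\infty$ completes the proof of (a).

For (b), let $\psi=\min(1,(d/\delta)^s)$ and $\mathcal T\psi(y)=\EE\,\psi(f_{i_1}^{-1}(y))$. Then $\mathcal T\psi\le\psi$ everywhere, and $\mathcal T\psi\le\lambda_0\psi$ where $d\le\delta$. Choose $N$ with $f_+^{-N}(1-\delta)\le\delta/2$. Where $d>\delta$, we have $\mathcal T^N\psi\le1-p_+^N(1-2^{-s})$. So $\mathcal T^N\psi\le\lambda_1\psi$ everywhere, for some $\lambda_1<1$. Consequently $\EE\,d(F_n^{-1}(y))^s\le\mathcal T^n\psi(y)\le C\lambda^n$, and (b) follows from Markov's inequality.

By (b), the probability that $y$ lies between $F_n(x)$ and $F_n(x')$ is at most $C(d(x)^{-s}+d(x')^{-s})\lambda^n$. Apply this to the endpoints of $J$, with random starting points controlled by (a). This gives both parts of (c).

For (d), let $B\ge2$ be a Lipschitz constant for $f_\pm$ and their inverses. Put $\eps=\lambda^{n/2s}$ and suppose that $B^n|J|\le\eps$. By (b), we have $F_n^{-1}(J)\subset\{d\le2\eps\}$ outside an event of probability $C\lambda^{n/2}$. So (a) gives
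\[
\mu(J)=\EE\,\mu(F_n^{-1}(J))\le C\lambda^{n/2}.
\]
Taking $n$ proportional to $-\log|J|$ proves the first estimate. Next, the maps $F_n$ for $\theta$ and $\theta'$ differ by at most $CB^n|\theta-\theta'|$. Hence (c) gives
\[
\mu_\theta([0,y])\le\mu_{\theta'}\big([0,y+CB^n|\theta-\theta'|]\big)+C\lambda^n .
\]
The second estimate follows from the first by taking $n$ to be a small multiple of $-\log|\theta-\theta'|$. Weak continuity follows from (c), because the distribution of $F_n(\frac12)$ is weakly continuous in $(\theta,p_-)$.
\end{proof}

Let $c_n(x)\in\Z^4$ count how many times the branches with slopes $a_-,b_-,a_+,b_+$ are used in the first $n$ steps of the trajectory of $x$.

\begin{lem}\label{lem:freq}
For $x\in(0,1)$ and $\eps>0$ we have $\PP(|c_n(x)-n\omega|>\eps n)=O(n^{-\infty})$. Moreover, $\chi<0$.
\end{lem}

\begin{proof}
Let $m=\lfloor\sqrt n\rfloor$. At each step $k>m$, replace the current point $F_{k-1}(x)$ by $f_{i_{k-1}}\circ\dots\circ f_{i_{k-m}}(\frac12)$. By Lemma~\ref{lem:sync}(c), this changes no branch outside an event of probability $O(n\lambda^m)$. The modified increments of $c_n$ have mean $\omega+O(\lambda^m)$, and they are independent within each residue class of $k$ modulo $m+1$. The first claim follows by applying Theorem~\ref{thm:dev} to each class.

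Let $K=[\frac14,\frac34]$. Lemma~\ref{lem:sync}(c) also gives $\EE\log F_n'(x)=n\chi+O(1)$, uniformly for almost all $x\in K$. By Jensen's inequality and Lemma~\ref{lem:sync}(b),
\[
e^{n\chi-C}\le2\,\EE|F_n(K)|=2\int_0^1\PP(y\in F_n(K))\,dy\le C\lambda^n .
\]
Thus $\chi\le\log\lambda<0$.
\end{proof}

\subsection{Proofs of the theorems}

We first state the three main steps and deduce the theorems from them.

\begin{prop}\label{prop:dense}
Arithmetic systems are dense in $\cP$. For all probability vectors outside a countable set, symmetric arithmetic systems are dense among symmetric systems in $\cP$.
\end{prop}

\begin{defn}\label{defn:int}
Let $q_1,q_2$ be distinct primes. Consider a random pair of integers $(Q,j)$ such that:
\begin{itemize}
\item $Q\ge2$ has no prime factors other than $q_1,q_2$;
\item $\log Q$ has finite moments of all orders;
\item $|j|\le C_0Q$ for a constant $C_0$.
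\end{itemize}
The unique stationary probability measure $\nu$ of the random map $g(x)=(x+j)/Q$ is called a \emph{self-similar measure with integer bases}.
\end{defn}

\begin{prop}\label{prop:renewal}
For an arithmetic system, there are an open interval $I\subset(0,1)$ and $D\in\N$ such that the image of $\mu|_I/\mu(I)$ under $x\mapsto Dx$ is a self-similar measure with integer bases.
\end{prop}

\begin{prop}\label{prop:drop}
Let $\nu$ be a self-similar measure with integer bases. Suppose that for some $\alpha\in(0,1)$ there are arbitrarily short intervals $J$ with $\nu(J)\ge|J|^\alpha$. Then $\dim_H\nu<1$.
\end{prop}

\begin{proof}[Proof of Theorem~\rm\ref{thm:dich}]
Density is part of Proposition~\ref{prop:dense}. Suppose that \eqref{eq:loc} fails at a point $x$, and let $I$ be as in Proposition~\ref{prop:renewal}. By Theorem~\ref{thm:AM}, there is a word $u$ with $f_u(x)\in I$. Since $\mu\ge p_u(f_u)_*\mu$ and $f_u$ is bi-Lipschitz, \eqref{eq:loc} also fails at $f_u(x)$.

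Propositions~\ref{prop:renewal} and~\ref{prop:drop} now give a Borel set $E$ with $\mu(E)>0$ and $\dim_HE<1$. Let $E'$ be the union of the images of $E$ under the group generated by $f_-$ and $f_+$. Then $\dim_HE'=\dim_HE$. The normalized restriction of $\mu$ to $E'$ is stationary, so $\mu(E')=1$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorems~\rm\ref{thm:main} and~\ref{thm:sym}]
Consider an arithmetic system with a heavy orbit, and put $r=f_w'(z)<p_w$. For a small interval $J$ centred at $z$, we have $\mu(J)>0$ and
\[
\mu(f_w^k(J))\ge p_w^k\mu(J),\qquad |f_w^k(J)|=r^k|J| .
\]
Since $\log p_w/\log r<1$, condition \eqref{eq:loc} fails at $z$. Hence $\dim_H\mu<1$ by Theorem~\ref{thm:dich}. As $\cH$ is open, the density statements follow from Proposition~\ref{prop:dense}.

The measure $\mu$ is singular if and only if for every $k\in\N$ there is an open set $O$ of Lebesgue measure less than $1/k$ with $\mu(O)>1-1/k$. For fixed $k$, this is an open condition on $(\theta,p_-)$, by weak continuity. So singularity is a $G_\delta$ condition, whether the probabilities are fixed or vary.

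It remains to check the explicit ranges. The affine maps $x\mapsto1-a_+(1-x)$ and $x\mapsto a_-x$ have the periodic orbit
\[
z=\frac{a_-(1-a_+)}{1-a_-a_+}<z'=\frac{1-a_+}{1-a_-a_+},
\]
with multiplier $a_-a_+$. Direct computation shows that $x_+<z$ is equivalent to $a_-b_+>1$, and that $z'<x_-$ is equivalent to $a_+b_->1$. If $p_\pm=\frac12$ or the system is symmetric, both inequalities follow from $\Lambda(0),\Lambda(1)>0$. In these cases we get a heavy orbit whenever $a_-a_+<p_-p_+$.
\end{proof}

\subsection{Density of arithmetic systems}

The frequencies $\omega$ depend on the slopes which we are trying to choose. We overcome this by approximating the slopes exponentially well, while needing only polynomial accuracy for the frequencies.

\begin{lem}\label{lem:plane}
Let $V\subset\R^4$ be a plane spanned by rational vectors, on which the first and fourth coordinates are linearly independent. Let $\cU$ be a relatively open convex subset of $V\cap\cP$. Suppose that the functionals $\langle\omega(\theta),\cdot\rangle|_V$, $\theta\in\cU$, are not all proportional. Then $\cU$ contains an arithmetic system.
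\end{lem}

\begin{proof}
Identify the lattice $V\cap\Z^4$ with $\Z^2$. The functionals are non-zero because $\chi<0$, and their kernels form a continuous non-constant family of lines. So for some $\theta_0\in\cU$, the kernel $\ell$ has a quadratic irrational slope. Put $\omega_0=\omega(\theta_0)$.

The continued fraction of this slope has bounded partial quotients. Take two consecutive convergents and change their signs suitably. For arbitrarily large $k$, this gives a basis $\kk_1,\kk_2$ of the lattice such that
\[
ck\le|\kk_i|\le Ck,\qquad c/k\le\langle\omega_0,\kk_i\rangle\le C/k\qquad(i=1,2),
\]
and the components of $\kk_1,\kk_2$ along $\ell$ point in opposite directions.

Write $-\theta_0=t_1\kk_1+t_2\kk_2$. Since $\theta_0\notin\ell$, Cramer's rule gives $|t_i|\ge ck$. The components along $\ell$ must almost cancel, so $t_1$ and $t_2$ have the same sign. They are positive, because $\langle\omega_0,-\theta_0\rangle>0$. By Theorem~\ref{thm:primes}, there are distinct primes $q_1,q_2$ with $|\log q_i-t_i|\le e^{-ck}$. Put
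\[
\theta=-\kk_1\log q_1-\kk_2\log q_2 .
\]
Then $|\theta-\theta_0|\le Cke^{-ck}$, so $\theta\in\cU$ for large $k$. By Lemma~\ref{lem:sync},
\[
|\langle\omega(\theta)-\omega_0,\kk_i\rangle|\le Ck(ke^{-ck})^\kappa=o(1/k),
\]
and hence $\langle\omega(\theta),\kk_i\rangle>0$. Finally, $(\log a_-,\log b_+)$ is the image of $(\log q_1,\log q_2)$ under a non-singular integer matrix. Therefore $\log a_-/\log b_+\notin\Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\rm\ref{prop:dense}]
Let $\cU\subset\cP$ be a ball. First we show that $\omega$ is not constant on $\cU$. Take a system in $\cU$ with $\log a_-/\log b_+\notin\Q$, and increase $b_+$ slightly, marking the new objects by a tilde. Then $\tilde f_+\ge f_+$ and $\tilde x_+<x_+$. By Lemma~\ref{lem:sync}(c) and the full support of $\mu$,
\[
\tilde\mu([0,\tilde x_+])\le\mu([0,\tilde x_+])<\mu([0,x_+]).
\]

Put $\ell_\theta=\langle\omega(\theta),\cdot\rangle/\chi(\theta)$, so that $\ell_\theta(\theta)=1$. We claim that
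\begin{equation}\label{eq:pair}
\ell_\theta(\theta')\,\ell_{\theta'}(\theta)\ne1\qquad\text{for some }\theta,\theta'\in\cU .
\end{equation}
Suppose not. Take $\theta_1,\theta_2\in\cU$ with $\omega(\theta_1)\ne\omega(\theta_2)$, let $\theta_3$ be their midpoint, and write $\ell_k=\ell_{\theta_k}$. Then $\ell_\theta(\theta_k)=1/\ell_k(\theta)$ for $\theta\in\cU$, so $2/\ell_3=1/\ell_1+1/\ell_2$ on $\cU$. This gives the polynomial identity $2\ell_1\ell_2=\ell_3(\ell_1+\ell_2)$. By unique factorization, $\ell_1$ and $\ell_2$ are proportional. This is impossible for distinct probability vectors $\omega(\theta_1),\omega(\theta_2)$.

Condition \eqref{eq:pair} is open. So we can take $\theta,\theta'$ rational, with linearly independent projections onto the first and fourth coordinates. By \eqref{eq:pair}, the restrictions of $\ell_\theta$ and $\ell_{\theta'}$ to $V=\operatorname{span}(\theta,\theta')$ are not proportional. Lemma~\ref{lem:plane} proves the first assertion.

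For the second assertion, let $V$ be the plane of symmetric systems, and write $b=a^{-\gamma}$. The endpoint exponents are positive exactly when
\[
\frac1{1+\gamma}<p_-<\frac\gamma{1+\gamma}.
\]
The functional $\langle\omega,\cdot\rangle|_V$ has coordinates $(1-\beta,\beta)$, where
\[
\beta=p_-\mu([x_-,1])+p_+\mu([0,x_+]).
\]
Since $\chi=(1-(1+\gamma)\beta)\log a<0$, we have $\beta<1/(1+\gamma)$. Fix $(a,\gamma)$. We prove two properties of $\beta$ as a function of $p_-$.

\emph{The function $\beta$ is real analytic.} By Lemma~\ref{lem:sync}(c),
\[
\PP(F_{n+1}(\tfrac12)\le y)-\PP(F_n(\tfrac12)\le y)=\sum_{|w|=n+1}\sigma_wp_w,\qquad\sum_{|w|=n+1}|\sigma_w|p_w\le C\lambda^n .
\]
Here $\sigma_w\in\{-1,0,1\}$ records the effect of deleting the first symbol of $w$, and does not depend on $p_-$. A small complex change of $p_-$ multiplies $|p_w|$ by at most $(1+\eps)^{|w|}$. So the telescoping series for $\mu([0,y])$ converges uniformly in a complex neighbourhood of $p_-$.

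\emph{We have $\beta\to1/(1+\gamma)$ as $p_-\nearrow\gamma/(1+\gamma)$.} Let $\varphi(x)=\log\min(x,x_+)$, which is $\mu$-integrable by Lemma~\ref{lem:sync}(a). As $x_+<x_-$, we have $\EE\,\varphi(F_N(x))\le\varphi(x)+N\Lambda(0)$ for all $x$ and $N$. Given $\delta>0$, choose $N$ with $f_-^N(1-\delta)\le x_+/e$. Then $\EE\,\varphi(F_N(x))\le\varphi(x)-p_-^N$ for $x\in[x_+,1-\delta]$. Integrating against $\mu$ gives
\[
\mu([x_+,1-\delta])\le Np_-^{-N}\Lambda(0)\to0 .
\]
Meanwhile $\Lambda(1)$ stays bounded away from $0$. So the proof of Lemma~\ref{lem:sync}(a), applied to $(1-x)^{-s}$, gives $\mu([1-\delta,1])\le C\delta^s$ uniformly. Hence $\mu([0,x_+])\to1$, which proves the claim.

Now take rational pairs $(a,\gamma)$ and $(a',\gamma')$ with $1<\gamma<\gamma'$. The difference $\beta-\beta'$ of the corresponding functions is analytic on $(\frac1{1+\gamma},\frac\gamma{1+\gamma})$ and positive near the right endpoint. So it has at most countably many zeros. Exclude these values of $p_-$, for all such pairs. For every remaining $p_-$, the function $\beta$ is non-constant on each non-empty relatively open subset of $V\cap\cP$, and Lemma~\ref{lem:plane} applies.
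\end{proof}

\subsection{Local self-similarity}

\begin{proof}[Proof of Proposition~\rm\ref{prop:renewal}]
Fix an irrational point $x_0\in(\frac14,\frac34)$. All branches of $f_\pm$ have rational coefficients, so the orbit of $x_0$ avoids $x_\pm$. For every word $w$ we therefore have
\[
f_w(x)=\frac{x+j_w}{Q_w}\quad\text{near }x_0,\qquad j_w,Q_w\in\Q .
\]
For the random word $w=(i_1,\dots,i_n)$,
\[
Q_w=q_1^{\langle c_n(x_0),\kk_1\rangle}q_2^{\langle c_n(x_0),\kk_2\rangle}.
\]
By Lemma~\ref{lem:freq}, both exponents are positive outside an event of probability $O(n^{-\infty})$.

Let $I\subset[\frac14,\frac34]$ be an open interval containing $x_0$, and let $D_0\in\N$. Call a word \emph{admissible} if each of its prefixes $u$, including the empty word and the whole word, satisfies:
\begin{enumerate}[\rm({A}1)]
\item $f_u(I)$ contains neither $x_-$ nor $x_+$;
\item $D_0Q_u\in\N$;
\item either $f_u(I)\cap I=\emptyset$, or $f_u(I)\subset I$ and $Q_u\in\N$.
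\end{enumerate}
If $w$ is admissible, then $f_w$ is affine on $I$.

\emph{Step 1: choice of $I$ and $D_0$.} A word $u$ can violate (A1)--(A3) only if $Q_u\notin\N$, or $f_u([\frac14,\frac34])$ contains $x_-$, $x_+$ or an endpoint of $I$. By Lemma~\ref{lem:sync}(b), for a random word of length $n$ this has probability at most $\eps_n=O(n^{-\infty})$, where $\eps_n$ does not depend on $I$ or $D_0$. Choose $n_0$ with $\sum_{n>n_0}\eps_n<\frac12$.

If $f_u(x_0)=x_0$, then $f_u$ is the identity near $x_0$, since $x_0$ is irrational. So we can choose $I$ small enough, and $D_0$ divisible enough, for (A1)--(A3) to hold whenever $|u|\le n_0$. Then the probability $r_*$ that all the words $(i_1,\dots,i_n)$ are admissible is at least $\frac12$.

\emph{Step 2: unique factorization.} Let $\cS$ be the set of admissible words $w$ with $f_w(I)\subset I$. It is closed under concatenation. Indeed, if $u\in\cS$ and $w'$ is a prefix of an admissible word, then $f_{uw'}(I)\subset f_{w'}(I)$ and $Q_{uw'}=Q_uQ_{w'}$ with $Q_u\in\N$. So (A1)--(A3) pass from $w'$ to $uw'$.

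Let $\cG$ consist of the non-empty words in $\cS$ which are not concatenations of two non-empty words in $\cS$. Every word in $\cS$ is a concatenation of words in $\cG$, and this factorization is unique. Otherwise there would be an equality $u_1u_2\cdots=u_1'u_2'\cdots$ with factors in $\cG$, where $u_1'=u_1w$ and $w$ is non-empty. The word $w$ is admissible, being a prefix of $u_2u_3\cdots$. Also $f_w(I)\supset f_{u_1'}(I)$, so $f_w(I)$ meets $I$. By (A3), $w\in\cS$, contradicting $u_1'\in\cG$.

\emph{Step 3: the words in $\cG$ have total probability one.} Let $r_n=\PP((i_1,\dots,i_n)\in\cS)$ and $m=\lfloor n/2\rfloor$. By Step 1 and Lemma~\ref{lem:sync}(c), this event differs with probability $O(n^{-\infty})$ from the intersection of the independent events
\[
\{(i_1,\dots,i_m)\text{ is admissible}\}\quad\text{and}\quad\{f_{i_n}\circ\dots\circ f_{i_{m+1}}(\tfrac12)\in I\}.
\]
Hence $r_n=r_*\mu(I)+O(n^{-\infty})$, where $\mu(I)>0$ by Theorem~\ref{thm:AM}. It follows that $R(t)=(1-t)\sum_{n\ge0}r_nt^n$ extends to a positive $C^\infty$ function on $[0,1]$. Unique factorization gives
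\[
\sum_{w\in\cG}p_wt^{|w|}=1-\frac{1-t}{R(t)}\qquad\text{for }0\le t<1 .
\]
Letting $t\nearrow1$ in this identity and in its derivatives, we obtain
\begin{equation}\label{eq:moments}
\sum_{w\in\cG}p_w=1,\qquad\sum_{w\in\cG}p_w|w|^A<\infty\quad\text{for every }A>0 .
\end{equation}

\emph{Step 4: self-similarity.} Consider a two-sided stationary trajectory $\xi_n=f_{i_n}(\xi_{n-1})$, $n\in\Z$, where $\xi_n$ has distribution $\mu$ and is independent of the later symbols. For $w\in\cG$, let
\[
E_w=\{\xi_{-|w|}\in I,\ (i_{-|w|+1},\dots,i_0)=w\}\subset\{\xi_0\in I\}.
\]
These events are disjoint. Indeed, if $E_w$ and $E_{w'}$ both occur and $|w'|>|w|$, then $w'=uw$, where $u$ is admissible and $f_u(I)$ meets $I$. So $u\in\cS$, contradicting $w'\in\cG$. Since $\PP(E_w)=p_w\mu(I)$, by \eqref{eq:moments} they exhaust $\{\xi_0\in I\}$ up to a null set. Therefore
\[
\mu|_I=\sum_{w\in\cG}p_w\,(f_w)_*(\mu|_I).
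\]

For $w\in\cG$, we have $Q_w\in\N$, $\log Q_w\le C|w|$ and $|j_w|\le Q_w$. Composing the branches gives $j_w=\sum_u\tau_uQ_u$. Here $u$ runs over the non-empty prefixes of $w$, and $\tau_u\in\{0,1-b_-,1-a_+\}$ is the constant term of the last branch used in $u$. By (A2), there is $D\in\N$ with $Dj_w\in\Z$ for all $w\in\cG$.

If $Q_w=1$, then $f_w$ is the identity on $I$. Not all words in $\cG$ have $Q_w=1$, because $r_n$ has a positive limit while $\PP(Q_{(i_1,\dots,i_n)}=1)\to0$. Cancel the identity terms, normalize the remaining weights, and conjugate by $x\mapsto Dx$. By \eqref{eq:moments}, we arrive at the setting of Definition~\ref{defn:int}.
\end{proof}

\subsection{Self-similar measures with integer bases}

It remains to prove Proposition~\ref{prop:drop}. Let $(Q_n,j_n)$ be independent copies of $(Q,j)$, with corresponding maps $g_n$, and put $T_n=Q_1\cdots Q_n$, $T_0=1$. Then $\nu$ is the distribution of
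\[
X=\sum_{n\ge1}\frac{j_n}{T_n},\qquad |X|\le2C_0,
\]
and $g_1\circ\dots\circ g_n(x)=(x+J_n)/T_n$ with $J_n\in\Z$. Write $v_1,v_2$ for the $q_1$-adic and $q_2$-adic valuations, and $\ee(x)=e^{2\pi ix}$.

If all possible maps $g$ commute, then they have a common fixed point and $\nu$ is a point mass. So we may assume that two of them do not commute. We distinguish two cases.
\begin{enumerate}[\rm(I)]
\item All values of $Q$ are powers of one integer. Let $\cQ$ be the set of its powers, including $1$.
\item The vectors $(v_1(Q),v_2(Q))$ do not lie on one line through $0$. Let $\cQ=\{q_1^mq_2^n:m,n\ge0\}$.
\end{enumerate}
In case (II), we replace $g$ by $g_1\circ g_2\circ g_3\circ g_4$, which does not change $\nu$. Composing two non-commuting maps in either order gives equal slopes and different translations. Hence, after this replacement, there is a value $Q_*$ of $Q$ which is divisible by $q_1q_2$ and occurs with two different values of $j$. Let $\Delta\ne0$ be their difference, and let $p_*=\PP(Q=Q_*)$.

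For $U\in\cQ$ and $\xi\in\Z$, define
\[
s_U(\xi)=\EE\big[\mathbf 1_{\{Q_1\nmid U\}}\,\ee(\xi UX)\big].
\]
The key estimate is the following.

\begin{lem}\label{lem:decay}
For every $A>0$ there is $C_A$ such that
\[
|s_U(\xi)|\le C_A(\log U)^{-A}
\]
for all $U\in\cQ\setminus\{1\}$ and $\xi\in\Z\setminus\{0\}$ with $\log|\xi|\le(\log U)^{1/4}$.
\end{lem}

We first show how the lemma implies the proposition.

\begin{proof}[Proof of Proposition~\rm\ref{prop:drop}]
There are $O(y^2)$ elements $U\in\cQ$ with $\log U\le y$, for $y\ge1$. So by Lemma~\ref{lem:decay}, the series
\[
\Phi(\xi)=\sum_{U\in\cQ}s_U(\xi)
\]
converges absolutely for every integer $\xi\ne0$.

\emph{Step 1: $\Phi$ does not vanish identically.} Take a short interval $J$ with centre $z$ and $\nu(J)\ge|J|^\alpha$. Let $R=\lfloor1/|J|\rfloor$, and consider the Fej\'er kernel
\[
\phi(x)=\sum_{|\xi|<R}\Big(1-\frac{|\xi|}R\Big)\ee(\xi(x-z)).
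\]
It satisfies $\phi\ge0$ everywhere and $\phi\ge cR$ on $J$. We have
\[
\sum_{0<|\xi|<R}\Big(1-\frac{|\xi|}R\Big)\ee(-\xi z)\Phi(\xi)=\sum_{U\in\cQ}\EE\big[\mathbf 1_{\{Q_1\nmid U\}}(\phi(UX)-1)\big].
\]
Put $\delta=(1-\alpha)/3$. On the right, the term $U=1$ is at least $cR^{3\delta}-1$. There are $O(R^{2\delta})$ other terms with $\log U\le R^\delta$, and each is at least $-1$. By Lemma~\ref{lem:decay}, the remaining terms have total modulus $O(R^{1+\delta(2-A)})$, which is bounded for large $A$. So the sum is positive when $J$ is short enough.

Since $\Phi(-\xi)=\overline{\Phi(\xi)}$, we can fix an integer $\xi\ge1$ and $\zeta\in\mathbb C$ with $|\zeta|=1$ and $\zeta\Phi(\xi)>0$.

\emph{Step 2: a test function with large mean under $\nu$.} Put $\chi_0=\EE\log Q$ and $\tau=\EE v_1(Q)/\chi_0$. Define
\[
W_n=\big\{P\in\cQ:\ \log P\le\tfrac12n\chi_0,\ \ |v_1(P)-\tau\log P|\le n^{3/5}\big\},\qquad
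S(x)=\sum_{P\in W_n}\operatorname{Re}\big(\zeta\,\ee(\xi Px)\big).
\]
For every $P\in\cQ$ there is a unique random $k\ge0$ with $P=T_kU$, $U\in\cQ$ and $Q_{k+1}\nmid U$. Moreover, $T_kX=J_k+X^{(k)}$, where $(Q_{k+1},X^{(k)})$ is independent of $T_k$ and distributed as $(Q_1,X)$. Hence
\[
\sum_{P\in W_n}\EE\,\ee(\xi PX)=\sum_{U\in\cQ}s_U(\xi)N_n(U),\qquad N_n(U)=\sum_{k\ge0}\PP(T_kU\in W_n).
\]
As $T_k\ge2^k$, we have $N_n(U)\le Cn$ uniformly in $U$. The random walk $v_1(T_k)-\tau\log T_k$ is centred and has finite variance. So the law of large numbers and Kolmogorov's inequality give $N_n(U)/n\to\frac12$ for each fixed $U$. By dominated convergence,
\begin{equation}\label{eq:mean}
\EE S(X)\ge cn\qquad\text{for large }n .
\end{equation}

\emph{Step 3: the test function is small under the Lebesgue measure.} Let $t=n^{-7/10}$. We show that
\begin{equation}\label{eq:exp}
\int_0^1e^{tS(x)}\,dx\le\exp(Cn^{1/5}).
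\end{equation}
Put $l=\log^2n$. For $k\ge0$, let $S_k$ be the part of $S$ with $kl\le\log P<(k+1)l$, and let $N_k$ be its number of terms. Counting the possible values of $v_1(P)$ and $v_2(P)$ gives $N_k\le Cn^{3/5}l$ and $\#W_n\le Cn^{8/5}$. In particular, $|2tS_k|\le1$ for large $n$, and so
\[
e^{2tS_k}\le\Pi_k:=1+2tS_k+4t^2S_k^2,\qquad\int_0^1\Pi_k\,dx=1+2t^2N_k .
\]
By Theorem~\ref{thm:baker}, the non-zero frequencies of $\Pi_k$ have moduli between $\xi e^{kl}n^{-C}$ and $2\xi e^{(k+1)l}$. The largest frequencies of $\Pi_{k-2},\Pi_{k-4},\dots$ add up to at most $4\xi e^{(k-1)l}$, which is less than $\xi e^{kl}n^{-C}$ for large $n$. Therefore the integral of the product of the $\Pi_k$ over all $k$ of one parity equals the product of their integrals. The Cauchy--Schwarz inequality now gives
\[
\int_0^1e^{tS}\,dx\le\prod_k(1+2t^2N_k)^{1/2}\le\exp(t^2\#W_n),
\]
which proves \eqref{eq:exp}.

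\emph{Step 4: loss of entropy.} Let $\Theta$ be uniform on $[0,1]$ and independent of everything else, and put $Y=(J_n+\Theta)/T_n$. Then $|Y|\le C_1$ for an integer $C_1$, and $|X-Y|\le C/T_n$. The function $S$ is bounded by $Cn^{8/5}$ and has Lipschitz constant at most $Cn^{8/5}e^{n\chi_0/2}$. Also $\PP(\log T_n<\frac34n\chi_0)=O(n^{-\infty})$ by Theorem~\ref{thm:dev}. Hence $\EE S(Y)=\EE S(X)+o(1)$.

Write $H(\cdot)$ for the Shannon entropy. Given $T_n=T$, the variable $Y$ has a density $\varrho$ with
\[
-\int\varrho\log\varrho=H(J_n\mid T_n=T)-\log T .
\]
By Jensen's inequality,
\[
-\int\varrho\log\varrho\le\log\int_{-C_1}^{C_1}e^{tS}-t\int S\varrho .
\]
Averaging over $T$ and using \eqref{eq:mean} and \eqref{eq:exp}, we get
\[
H(J_n\mid T_n)\le n\chi_0+Cn^{1/5}-cn^{3/10}.
\]
Furthermore, $T_n$ is determined by two non-negative integers with means $O(n)$, so $H(T_n)=O(\log n)$. We can thus fix $n$ with
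\[
h:=H(T_n,J_n)<n\chi_0 .
\]

Finally, group the maps $g_k$ into consecutive blocks of length $n$, and apply the strong law of large numbers. Almost surely, the sequence of compositions of the first $m$ blocks has probability $e^{-m(h+o(1))}$. It determines $X$ up to an error $e^{-m(n\chi_0+o(1))}$. So the local dimension of $\nu$ is at most $h/(n\chi_0)$ at $\nu$-almost every point. Hence $\dim_H\nu\le h/(n\chi_0)<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\rm\ref{lem:decay}]
In case (I), the condition $Q_1\nmid U$ means $Q_1>U$, so the lemma follows from the moment assumption. Consider case (II).

For an integer $m\ne0$, define its \emph{depth} by $\dep(m)=\min(v_1(m),v_2(m))$. Given $\eta_0\in\R$, put $\eta_n=\eta_0/T_n$. Let $m_n$ be the integer nearest to $\eta_n$, taking the smaller one in case of a tie. The sequence $(\eta_n)$ is a Markov chain. Call the step $n$ a \emph{carry} if $Q_n\nmid m_{n-1}$. If it is not a carry, then $m_n=m_{n-1}/Q_n$.

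We show that each carry makes the Fourier transform smaller on average, and then that there are many carries.

\emph{Step 1: the effect of carries.} Suppose that $m_0\ne0$. A carry eventually occurs, and until then the depth does not increase. A step with $Q_n=Q_*$ either is a carry or lowers the depth. So before the first carry, the expected time spent at any given depth $k$ is at most $1/p_*$. A carry from depth $k$ requires $Q_n>2^k$. Therefore, for any $\eta_0$ with $m_0\neq0$,
\begin{equation}\label{eq:overshoot}
\PP(\text{the first carry occurs before a depth}\le M\text{ is reached})\le\frac1{p_*}\sum_{k>M}\PP(Q>2^k).
\end{equation}
The right side tends to $0$ as $M\to\infty$. From a depth at most $M$, any $M+1$ consecutive steps equal to $Q_*$ contain a carry. It follows that the first carry is made by $Q_*$ with probability at least some $c>0$, independent of $\eta_0$.

Now let $\eta_0=\Delta\xi U$. Given the sequence $(Q_n)$, the variables $j_n$ are independent, so the conditional expectation of $\ee(\xi UX)$ is a product over $n$. If $Q_n=Q_*$, the $n$-th factor has modulus at most $1-c\operatorname{dist}(\eta_n,\Z)^2$. If this step is also a carry, then $\operatorname{dist}(\eta_n,\Z)\ge1/(2Q_*)$. Thus $|s_U(\xi)|\le\EE\rho_0^{Z_*}$, where $\rho_0<1$ is a constant and $Z_*$ is the number of carries made by $Q_*$.

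Let $Z$ be the total number of carries. By the strong Markov property at successive carries, there is a constant $\rho<1$ such that
\begin{equation}\label{eq:carries}
|s_U(\xi)|\le\rho^{k}+\PP(Z<k)\qquad\text{for every }k\in\N .
\end{equation}

\emph{Step 2: a deterministic estimate.} Fix an integer $K\ge2$ with $q_1\le q_2^K$, $q_2\le q_1^K$ and $1/K<\EE v_i(Q)<K$ for $i=1,2$. Put $\Gamma=3K^3$. Call the sequence $(Q_n)$ \emph{$t$-regular} if
\[
n/K\le v_i(T_n)\le Kn\qquad\text{for all }n\ge t,\ i=1,2 .
\]
By Theorem~\ref{thm:dev}, this fails with probability $O(t^{-\infty})$.

Suppose that the sequence is $t$-regular, that $m_0\ne0$, and that one valuation of $m_0$ is less than $t/K$ while the other equals $v$. We claim that for $t\le n<v/(2K^2)$,
\begin{equation}\label{eq:det}
m_n\ne0,\qquad\dep(m_n)\le K^2n,\qquad\text{and there is a carry in }(n,\Gamma n].
\end{equation}
By symmetry, assume that $v=v_2(m_0)$. Put $k=v_1(T_n)$, so that $v_1(m_0)<k\le Kn$. Write $m_0/T_n=m'/q_1^k$. Then $m'$ is an integer not divisible by $q_1^k$, and
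\[
v_2(m')\ge v-Kn>K^2n\ge Kk .
\]
Since $|m_0/T_n-m_n|\le1$, the integer $r=m'-q_1^km_n$ satisfies $0<|r|\le q_1^k\le q_2^{Kk}$. Hence $v_2(r)\le Kk<v_2(m')$, and so $v_2(m_n)=v_2(r)\le K^2n$. If there were no carry in $(n,\Gamma n]$, then $T_{\Gamma n}/T_n$ would divide $m_n$. This would give $v_2(m_n)\ge3K^2n-Kn>K^2n$, a contradiction. This proves \eqref{eq:det}.

\emph{Step 3: many carries in one time window.} Fix $L\in\N$ and $\eps\in(0,\frac15)$. Let $\cB_n$ be the event that $m_k\ne0$ and $\dep(m_k)\le2K^2n$ for all $k\in[n,2n]$, but there are fewer than $L$ carries in $(n,2\Gamma n]$. We claim that, uniformly in $\eta_0$,
\begin{equation}\label{eq:window}
\PP(\cB_n\mid Q_1,\dots,Q_n)\le5\eps\qquad\text{for all }n\ge n_0(L,\eps).
\end{equation}

We choose constants in the following order. Take $M$ so that the right side of \eqref{eq:overshoot} is at most $\eps$. Take an integer $t>KM$ such that $t$-regularity fails with probability at most $\eps$. Put $M'=2K^2\Gamma^Lt$. Before the first carry, the pair $(v_1(m_k),v_2(m_k))$ follows the random walk with steps $-(v_1(Q),v_2(Q))$. So by Theorem~\ref{thm:green} there is $M''$ with the following property. Starting from a depth at least $M''$, the probability of reaching the square $[0,M']^2$ before the first carry is at most $\eps$.

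Let $\sigma$ be the first time $k\in[n,2n]$ with $m_k\ne0$ and $\dep(m_k)\ge M''$. If there is no such time and $\cB_n$ occurs, then every string of $M''$ consecutive steps equal to $Q_*$ in $(n,2n]$ contains a carry. For large $n$, there are $L$ disjoint such strings with probability at least $1-\eps$. So this case contributes at most $\eps$ to \eqref{eq:window}.

Otherwise, restart the chain at time $\sigma$. We may assume that $\dep(m_\sigma)\le2K^2n$, since this holds on $\cB_n$. Outside an event of probability $2\eps$, the chain reaches, before its next carry, a state with one valuation at most $M$ and the other greater than $M'$. For large $n$, the restarted sequence is $n$-regular with probability at least $1-\eps$. In that case the next carry, and hence this state, comes within $\Gamma n$ steps.

Restart the chain once more at this state. With probability at least $1-\eps$ the new sequence is $t$-regular. Then \eqref{eq:det} gives a carry in each of the intervals $(\Gamma^kt,\Gamma^{k+1}t]$, $0\le k<L$. All these $L$ carries occur by time $2n+\Gamma n+\Gamma^Lt$, which is at most $2\Gamma n$ for large $n$. This case contributes at most $4\eps$, and \eqref{eq:window} follows.

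\emph{Step 4: conclusion.} Put $y=\log U$, which we may assume to be large. If both valuations of $U$ are at least $y^{1/4}$, then
\[
|s_U(\xi)|\le\PP(Q>2^{y^{1/4}})=O(y^{-\infty}).
\]
Otherwise, one valuation of $m_0=\Delta\xi U$ is $O(y^{1/4})$ and the other is at least $cy$. Put
\[
t=\lceil y^{1/2}\rceil,\qquad N=\Big\lfloor\frac{\log y}{5\log(2\Gamma)}\Big\rfloor,\qquad n_k=(2\Gamma)^kt .
\]
Suppose that the sequence $(Q_n)$ is $t$-regular. By \eqref{eq:det}, for each $0\le k<N$, either the interval $(n_k,n_{k+1}]$ contains $L$ carries or $\cB_{n_k}$ occurs. The event $\cB_{n_k}$ is determined by time $n_{k+1}$. So by \eqref{eq:window}, the probability that at least $N/2$ of these events occur is at most $2^N(5\eps)^{N/2}$. Now \eqref{eq:carries} gives
\[
|s_U(\xi)|\le\rho^{\lfloor LN/2\rfloor}+2^N(5\eps)^{N/2}+O(y^{-\infty}).
\]
The constants $\rho$ and $\Gamma$ do not depend on $L$ or $\eps$. Taking $L$ large and $\eps$ small makes the right side $O(y^{-A})$, which ends the proof.
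\end{proof}

We close with two remarks on what the method leaves open.

\begin{rem}\label{rem:end1}
A heavy orbit is used only to produce a point at which \eqref{eq:loc} fails. By Theorem~\ref{thm:dich}, the conjecture would hold in the sense of Baire category on the whole of $\cP$ if such a point existed for a dense set of arithmetic systems. It would even suffice to show that $\Phi$ does not vanish identically for these systems. We have not been able to do this outside $\cH$.
\end{rem}

\begin{rem}\label{rem:end2}
The exceptional set in Theorem~\ref{thm:sym} arises only because Lemma~\ref{lem:plane} needs the frequency $\beta$ to vary with the slopes. For symmetric systems with equal probabilities,
\[
\beta=\tfrac12\big(1-\mu([x_+,x_-])\big),
\]
and $\mu([x_+,x_-])$ is the quantity estimated in \cite{BS2}. If it is non-constant on every non-empty open set of pairs $(a,b)$, then a generic symmetric system with equal probabilities and $a<\frac12$ has a singular stationary measure.
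\end{rem}

\end{document}
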